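\documentclass{amsart}
\usepackage[a4paper,left=30mm,right=30mm,top=35mm,bottom=35mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ind}{ind}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}
\title{On the resolvents of weakly ramified characters}
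\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuang has bounded the order of the element of relative algebraic $K$-theory by
which Bley, Burns and Hahn compare twisted Galois-Gauss sums with the square
root of the inverse different, for weakly ramified $p$-extensions of number
fields in which the odd prime $p$ is unramified in the base. We give a short
proof of this bound by means of an elementary congruence between resolvents and
traces. The proof applies over every base field.
\end{abstract}

\maketitle

\section{Introduction}

A guiding principle of Galois module theory is that the resolvents of an
integral normal basis generator should behave like Galois-Gauss sums. For tamely
ramified extensions this was made precise by Fr\"ohlich and Taylor (see
\cite{F83}). Erez found a setting in which one can hope for similar results in
the presence of some wild ramification.

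Let $L/K$ be a Galois extension of number fields whose group $G$ has odd order.
The inverse different of $L/K$ is then the square of a fractional ideal
$\cA_{L/K}$. One calls $L/K$ `weakly ramified' if all of its second ramification
groups are trivial, and in that case $\cA_{L/K}$ is locally free over $\cO_K[G]$
by \cite[Th.~1]{E}. For tame extensions, Erez and Taylor \cite{ET} described its
Hermitian structure in terms of Galois-Gauss sums twisted by the second Adams
operator.

For every weakly ramified $L/K$, Bley, Burns and Hahn \cite{BBH} measure the
discrepancy between $\cA_{L/K}$ and these twisted sums by an element $\fa_{L/K}$
of the relative group $K_0(\ZZ[G],\QQ[G])$. They also define a much simpler
element $\fc_{L/K}$ of this group, the `idelic twisted unramified
characteristic', and make the following prediction.

\begin{conjecture}[{\cite[Conj.~10.7]{BBH}}]\label{conj}
The elements $\fa_{L/K}$ and $\fc_{L/K}$ coincide for all weakly ramified Galois
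extensions $L/K$ of odd degree.
\end{conjecture}

They prove this when, at each wildly ramified place, the decomposition group is
abelian, the inertia group is cyclic and the completion of $K$ is absolutely
unramified \cite[Cor.~8.4]{BBH}. The wild part of that result rests on the
computations made by Pickett and Vinatier \cite{PV} with normal basis generators
built from Dwork's power series.

Kuang \cite[Th.~1.3]{Ku} obtained evidence that allows non-abelian decomposition
groups, by proving the next result under the additional hypothesis that $p$ is
unramified in $K$. Our aim is to give a simpler proof, in which that hypothesis
plays no role.

\begin{thm}\label{main}
Let $p$ be an odd prime and $L/K$ a weakly ramified Galois extension of number
fields whose group $G$ is a $p$-group. Let $n(L/K)$ be the largest order of the
decomposition group of a wildly ramified place (or $p$, if there is no such
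place). Then
\[ \frac{n(L/K)}{p}\cdot\fa_{L/K}=\frac{n(L/K)}{p}\cdot\fc_{L/K}=0
\quad\text{in } K_0(\ZZ[G],\QQ[G]). \]
\end{thm}

The only earlier proof known to us is that of \cite{Ku}, which has four steps.
It passes to a totally ramified local extension, using Taylor's Fixed Point
Theorem and Fr\"ohlich's restriction formulas. It passes from there to cyclic
quotients, using functoriality and a globalisation theorem of Neukirch (or a
local form of functoriality). It treats these quotients by
\cite[Cor.~8.4]{BBH}, and hence by \cite{PV}. Finally, it applies a variant of
Ullom's bound \cite{U} for the exponent of the kernel group of a $p$-group.

We dispense with the first three steps. Ullom's method needs only a congruence
modulo the maximal ideal of the valuation ring of $\QQ_p^c$, and this can be
checked directly on the given extension. The essential point
(Proposition~\ref{resolvent}) is that, in a weakly ramified $p$-extension $E/F$
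of $p$-adic fields, \emph{every} element $a$ of $\cA_{E/F}$ has resolvents
satisfying
\[ (a|\chi)\equiv \Tr_{E/F}(a)^{\chi(1)}. \]
No special generator therefore has to be constructed. The congruence comes down
to the inequality $1/(p-1)>1/p$, and ramification in $F/\QQ_p$ only improves the
estimate. It sharpens, for $p$-groups, the theorem of Tsang \cite[Th.~4.1]{Ts}
that in the abelian wild case the resolvents of a generator of $\cA_{E/F}$ are
units. For $F=\QQ_p$, related results on resolvents and Gauss sums are due to
Vinatier \cite[Props.~2.5 and 2.7]{V}.

We use no result of \cite{Ku} or \cite{PV}, and we prove the required form of
Ullom's bound in full in \S\ref{S:torsion}. Apart from textbook material, the
proof quotes only the foundational facts listed in \S\ref{S:elements}, all of
which are also used in \cite{Ku}. In \S\ref{S:vinatier} we deduce cases of
Conjecture~\ref{conj}, and of a conjecture of Vinatier, over arbitrary base
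fields.

\section{Preliminaries}

\subsection{Notations}
Throughout, $p$ is an odd prime and $\Gamma$ is a non-trivial finite $p$-group.
We fix an embedding of algebraic closures $\QQ^c\subset\QQ_p^c$. We write $v_p$
for the valuation of $\QQ_p^c$ with $v_p(p)=1$, $\cO^c$ for its valuation ring,
and $\cO^t$ for the valuation ring of the maximal tamely ramified extension of
$\QQ_p$.

The notation $x\equiv y$ means that $x$ and $y$ lie in $\cO^c$ and that
$v_p(x-y)>0$; for matrices it is understood entrywise. This relation is
preserved by $\Gal(\QQ_p^c/\QQ_p)$, and $\xi\equiv1$ for every root of unity
$\xi$ of $p$-power order.

For a finite extension $F$ of $\QQ_p$ we write $\cO_F$ for the valuation ring
and $\fp_F$ for its maximal ideal. The different of a finite extension $E/F$ is
$\cD_{E/F}$.

Let $\widehat\Gamma$ be the set of irreducible $\QQ_p^c$-valued characters of
$\Gamma$, and put
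$e_\chi=\chi(1)|\Gamma|^{-1}\sum_{g\in\Gamma}\chi(g^{-1})g$ for
$\chi\in\widehat\Gamma$. We identify an element $x=\sum_\chi x_\chi e_\chi$ of
the centre $\zeta(\QQ_p^c[\Gamma])$ with the family $(x_\chi)_\chi$. It belongs
to $\zeta(\QQ_p[\Gamma])$ if and only if $x_{\omega\circ\chi}=\omega(x_\chi)$ for
all $\chi$ and all $\omega\in\Gal(\QQ_p^c/\QQ_p)$. The reduced norm of
$\lambda\in\QQ_p^c[\Gamma]$ is given by $\Nrd(\lambda)_\chi=\det T_\chi(\lambda)$,
where $T_\chi$ is any matrix representation with character $\chi$. In particular
$\Nrd(z)_\chi=z_\chi^{\chi(1)}$ if $z$ is central.

\subsection{Relative $K$-groups}
Let $R$ be $\ZZ_p$ or $\cO^t$. The ring $R[\Gamma]$ is local, so its finitely
generated projective modules are free and $R[\Gamma]^\times$ maps onto
$K_1(R[\Gamma])$. The exact sequence of relative $K$-theory and the reduced norm
thus give an isomorphism
\begin{equation}\label{K0}
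K_0(R[\Gamma],\QQ_p^c[\Gamma])\cong
\zeta(\QQ_p^c[\Gamma])^\times/\Nrd(R[\Gamma]^\times),
\end{equation}
compatibly with the inclusion $\ZZ_p\subset\cO^t$. For $R=\ZZ_p$ we write
$\delta(x)$ for the class represented by $x$. The subgroup
$K_0(\ZZ_p[\Gamma],\QQ_p[\Gamma])$ corresponds to
$\zeta(\QQ_p[\Gamma])^\times/\Nrd(\ZZ_p[\Gamma]^\times)$, and so
\begin{equation}\label{rational}
\delta(x)\in K_0(\ZZ_p[\Gamma],\QQ_p[\Gamma])
\iff x\in\zeta(\QQ_p[\Gamma])^\times.
\end{equation}

\subsection{Galois-Gauss sums}
Let $F$ be a finite extension of $\QQ_p$. The Galois-Gauss sum
$\chi\mapsto\tau(F,\chi)$ is a homomorphism from the group of virtual Artin
characters of $F$ to $\QQ^{c\times}$. We need three of its standard properties
(see \cite[Chap.~II]{M} or \cite[Chap.~I, \S5]{F83}), in which
$\mathfrak f(\chi)$ denotes the Artin conductor.
\begin{itemize}
\item[(G1)] If $F'/F$ is finite and $\theta$ is a virtual character of $F'$ of
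degree zero, then $\tau(F,\ind\theta)=\tau(F',\theta)$.
\item[(G2)] Let $\phi$ be linear, regarded as a character of $F^\times$, and let
$\gamma$ generate $\mathfrak f(\phi)\cD_{F/\QQ_p}$. If $\phi$ is unramified, then
$\tau(F,\phi)=\phi(\gamma)^{-1}$. Otherwise
\[ \tau(F,\phi)=\sum_{u\in(\cO_F/\mathfrak f(\phi))^\times}
\phi(u/\gamma)\Psi_F(u/\gamma). \]
Here $\Psi_F$ is the standard additive character. Its values are roots of unity
of $p$-power order, and the largest fractional ideal in its kernel is
$\cD_{F/\QQ_p}^{-1}$.
\item[(G3)] Up to sign, $\tau(F,\chi)\tau(F,\overline\chi)$ is the absolute norm
of $\mathfrak f(\chi)$.
\end{itemize}

The second Adams operator is defined by $\psi_2(\chi)(g)=\chi(g^2)$. On the
characters of $\Gamma$ and of its subgroups it acts as the automorphism of
$\QQ(\mu_{|\Gamma|})$ that squares each $|\Gamma|$-th root of unity. Hence it
permutes $\widehat\Gamma$, preserves kernels and commutes with induction.

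\section{The $p$-primary torsion of $K_0(\ZZ_p[\Gamma],\QQ_p[\Gamma])$}
\label{S:torsion}

In this section we give a criterion for a class to be annihilated by
$|\Gamma|/p$.

\begin{definition}
Let $S(\Gamma)$ be the subgroup of $\zeta(\QQ_p^c[\Gamma])^\times$ consisting of
those $x$ for which there is a unit $u$ of $\cO^c$ with
$x_\chi\equiv u^{\chi(1)}$ for all $\chi\in\widehat\Gamma$.
\end{definition}

\begin{lemma}\label{unipotent}
For any representation $T:\Gamma\to\mathrm{GL}_d(\cO^c)$ and any elements
$\lambda_g$ of $\cO^c$, one has
\[ \det\Bigl(\sum_{g\in\Gamma}\lambda_gT(g)\Bigr)\equiv
\Bigl(\sum_{g\in\Gamma}\lambda_g\Bigr)^{d}. \]
In particular, $\Nrd(\cO^c[\Gamma]^\times)\subseteq S(\Gamma)$.
\end{lemma}

\begin{proof}
Over the residue field of $\cO^c$, which has characteristic $p$, a representation
of a $p$-group is conjugate to one by upper unitriangular matrices. This gives
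the congruence. The inclusion follows because every character is afforded over
$\cO^c$ and the augmentation of a unit is a unit.
\end{proof}

The idea of the next result is due to Ullom \cite{U} (see also
\cite[Th.~(50.19)]{CR2}), and its use in relative $K$-groups is due to Kuang
\cite[proof of Th.~3.1]{Ku}. The last step of the proof is the easy half of
Jacobinski's conductor formula.

\begin{prop}\label{ullom}
If $x\in S(\Gamma)\cap\zeta(\QQ_p[\Gamma])^\times$, then
$(|\Gamma|/p)\cdot\delta(x)=0$.
\end{prop}

\begin{proof}
The component $x_{\mathbf 1}$ at the trivial character lies in $\ZZ_p^\times$.
After dividing $x$ by the reduced norm of this scalar, we may assume that
$x_{\mathbf 1}=1$ and that $x_\chi\equiv1$ for all $\chi$. Each $\chi(1)$ divides
$|\Gamma|/p$, so we can define $z\in\zeta(\QQ_p[\Gamma])^\times$ by
\[ z_\chi=x_\chi^{|\Gamma|/(p\chi(1))}. \]
Then $\Nrd(z)=x^{|\Gamma|/p}$. It suffices to show that $z\in\ZZ_p[\Gamma]$, since
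the same argument for $x^{-1}$ then shows that $z\in\ZZ_p[\Gamma]^\times$.

Fix $\chi\neq\mathbf 1$ and write $|\Gamma|/\chi(1)=p^{k+1}$. The field
$\QQ_p(\chi)$ lies in $\QQ_p(\mu_{|\Gamma|})$. It contains $\mu_p$, because a
central element of order $p$ in $\Gamma/\ker\chi$ acts as a non-trivial scalar.
Hence $\QQ_p(\chi)=\QQ_p(\mu_{p^m})$ for some $m\ge1$. Under $v_p$, the different
of this field has valuation $m-1/(p-1)$, and its element $t=x_\chi-1$ has
valuation at least $p^{1-m}/(p-1)$. If $1\le j\le p^k$ and $i=v_p(j)$, then
\[ v_p\Bigl(\binom{p^k}{j}t^j\Bigr)\ \ge\ k-i+\frac{p^{\,i+1-m}}{p-1}
\ \ge\ k+1-m+\frac1{p-1}, \]
since $p^s\ge1+(p-1)s$ for every $s\in\ZZ$. On summing over $j$ we find that
\[ w_\chi:=\frac{\chi(1)}{|\Gamma|}(z_\chi-1)=\frac{(1+t)^{p^k}-1}{p^{k+1}}
\in\cD_{\QQ_p(\chi)/\QQ_p}^{-1}. \]

The coefficient of $g\in\Gamma$ in $z-1=\sum_{\chi\ne\mathbf 1}(z_\chi-1)e_\chi$ is
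$\sum_{\chi\neq\mathbf 1}w_\chi\chi(g^{-1})$. The Galois orbit of $\chi$
contributes $\Tr_{\QQ_p(\chi)/\QQ_p}(w_\chi\chi(g^{-1}))$ to this sum, and this
trace lies in $\ZZ_p$. Thus $z\in\ZZ_p[\Gamma]$.
\end{proof}

\section{Results for weakly ramified $p$-extensions}

In this section $F$ is any finite extension of $\QQ_p$, and $E/F$ is a weakly
ramified Galois extension whose group is the $p$-group $\Gamma$. The
ramification groups then satisfy $\Gamma_0=\Gamma_1$ and $\Gamma_2=1$, and the
same holds for $E$ over any intermediate field. By \cite[Chap.~IV, \S\S1--2]{S},
the group $\Gamma_0$ is elementary abelian and, with $e=|\Gamma_0|$, one has
\begin{equation}\label{hilbert}
\cD_{E/F}=\fp_E^{2(e-1)},\qquad \cA_{E/F}=\fp_E^{1-e}.
\end{equation}
Thus $\cA_{E/F}$ is contained in $\cD_{E/F}^{-1}$ but not in
$\fp_F\cD_{E/F}^{-1}=\fp_E^{2-e}$. In other words,
\begin{equation}\label{trace}
\Tr_{E/F}(\cA_{E/F})=\cO_F.
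\end{equation}

\subsection{The elements of Bley, Burns and Hahn}\label{S:elements}

\subsubsection{The local elements}
The resolvent and norm resolvent of $a\in E$ at $\chi\in\widehat\Gamma$ are
\[ (a|\chi)=\det\Bigl(\sum_{g\in\Gamma}g(a)T_\chi(g^{-1})\Bigr),\qquad
\cN(a|\chi)=\prod_\omega\omega\bigl((a|\omega^{-1}\circ\chi)\bigr), \]
where $\omega$ runs over fixed extensions to $\QQ_p^c$ of the embeddings of $F$
over $\QQ_p$. We put $d_F=\det(\omega(b_i))_{i,\omega}$ for a $\ZZ_p$-basis
$\{b_i\}$ of $\cO_F$, and $\tau_F=\tau(\QQ_p,\ind\mathbf 1_F)$.

The unramified characteristic $y(F,\chi)$ of $\chi\in\widehat\Gamma$ is
$-\chi(\mathrm{Fr})$ if $\chi$ is unramified, where $\mathrm{Fr}$ is a Frobenius
element, and is $1$ otherwise. Define $c\in\zeta(\QQ_p[\Gamma])^\times$ by
\begin{equation}\label{cdef}
c_\chi=\frac{y(F,\chi)}{y(F,\psi_2(\chi))}=
\begin{cases}\chi(\mathrm{Fr})^{-1}&\text{if $\chi$ is unramified (and so
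linear),}\\ 1&\text{otherwise.}\end{cases}
\end{equation}

Let $H_E$ be the free $\ZZ_p$-module on the embeddings $E\to\QQ_p^c$ over
$\QQ_p$, and let
$\kappa_E:\QQ_p^c\otimes_{\QQ_p}E\to\QQ_p^c\otimes_{\ZZ_p}H_E$ be the isomorphism
they induce. The local elements of \cite[\S7]{BBH} are $\fc_{E/F}=\delta(c)$ and
\begin{equation}\label{adef}
\fa_{E/F}=[\cA_{E/F},\kappa_E,H_E]
-\delta\Bigl(\bigl(\tau_F^{\chi(1)}\,\tau(F,\psi_2(\chi)-\chi)\,
c_\chi\bigr)_\chi\Bigr)-U_{E/F},
\end{equation}
where $U_{E/F}\in K_0(\ZZ_p[\Gamma],\QQ_p^c[\Gamma])$ is Breuning's unramified
term. We use the following facts.
\begin{itemize}
\item[(L1)] There is an $a\in E$ with $\cA_{E/F}=\cO_F[\Gamma]\cdot a$
\cite[Th.~1]{E}. For such an $a$ one has
\[ [\cA_{E/F},\kappa_E,H_E]=
\delta\bigl((d_F^{\chi(1)}\cN(a|\chi))_\chi\bigr) \]
\cite[Lem.~4.16]{Bphd}. Indeed, in the $\ZZ_p[\Gamma]$-bases $\{b_ia\}$ and
$\{\omega\}$, the matrix of $\kappa_E$ is the product of $(\omega(b_i))$ and the
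diagonal matrix with entries $\sum_g\omega(g(a))g^{-1}$.
\item[(L2)] One of the defining properties of $U_{E/F}$ is that it maps to zero
in $K_0(\cO^t[\Gamma],\QQ_p^c[\Gamma])$ \cite[Prop.~2.12]{B04}. By \eqref{K0}, this
says that $U_{E/F}=\delta(\Nrd(\lambda))$ for some
$\lambda\in\cO^t[\Gamma]^\times$.
\item[(L3)] The element $\fa_{E/F}$ lies in $K_0(\ZZ_p[\Gamma],\QQ_p[\Gamma])$
\cite[Prop.~7.1]{BBH}.
\end{itemize}

\subsubsection{The global elements}
Local elements are defined in the same way for all weakly ramified Galois
extensions of odd degree, in any residue characteristic. They vanish for tamely
ramified extensions, by \cite[Rem.~7.5]{BBH} and the tame case of
\cite[Th.~8.1]{BBH}.

Let $L/K$ be a weakly ramified Galois extension of number fields of odd degree,
with group $G$. Each global element is the sum of the elements induced from its
local counterparts. For $\fc_{L/K}$ this is the definition, and for $\fa_{L/K}$
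it is \cite[Th.~7.6]{BBH}. Consequently
\begin{equation}\label{global}
\fa_{L/K}=\sum_{v}\mathrm i_w(\fa_{L_w/K_v}),\qquad
\fc_{L/K}=\sum_{v}\mathrm i_w(\fc_{L_w/K_v}).
\end{equation}
Here $v$ runs over the places of $K$ that ramify wildly in $L$, and $w$ is a
place above $v$, with decomposition group $G_w$ and residue characteristic
$\ell=\ell(v)$. The homomorphism $\mathrm i_w$ is induction from
$K_0(\ZZ_\ell[G_w],\QQ_\ell[G_w])$ to the direct summand
$K_0(\ZZ_\ell[G],\QQ_\ell[G])$ of $K_0(\ZZ[G],\QQ[G])$.

\subsection{Proof of Theorem~\ref{main}}
In the situation of the theorem, every place $v$ in \eqref{global} is $p$-adic,
and $G_w$ is a non-trivial $p$-group whose order divides $n(L/K)$. The theorem
is therefore a consequence of the following local statement.

\begin{prop}\label{local}
Both $\fa_{E/F}$ and $\fc_{E/F}$ are annihilated by $|\Gamma|/p$.
\end{prop}

We shall prove this by showing that both elements are represented in
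$S(\Gamma)$. We begin with the resolvents.

\begin{prop}\label{resolvent}
For all $a\in\cA_{E/F}$ and $\chi\in\widehat\Gamma$, one has
$(a|\chi)\equiv\Tr_{E/F}(a)^{\chi(1)}$.
\end{prop}

\begin{proof}
Put $B=E^{\Gamma_0}$. We first show that, for each $b\in\cA_{E/F}=\cA_{E/B}$ and
each linear character $\phi$ of $\Gamma_0$,
\begin{equation}\label{inertia}
\sum_{h\in\Gamma_0}\phi(h)^{-1}h(b)\equiv\Tr_{E/B}(b).
\end{equation}
The right-hand side is integral by \eqref{trace}, so we may assume that $\phi$ is
non-trivial. Then $M=E^{\ker\phi}$ is totally ramified of degree $p$ over $B$. By
\eqref{hilbert} one has $\cA_{E/F}=\fp_M^{1-p}\cA_{E/M}$, and so
$b'=\Tr_{E/M}(b)$ lies in $\fp_M^{1-p}$.

Choose $\sigma\in\Gamma_0\setminus\ker\phi$. For each $r\in\ZZ$, this element of
order $p$ acts linearly, and hence trivially, on the line $\fp_M^r/\fp_M^{r+1}$
over the residue field. It follows that
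\begin{equation}\label{gain}
(\sigma-1)^{p-1-j}(b')\in\fp_M^{-j}\qquad(0\le j\le p-1).
\end{equation}
For any $\xi\in\mu_p$ there is a polynomial identity
\[ \sum_{i=0}^{p-1}\xi^{-i}X^i
=\xi\prod_{\eta\in\mu_p\setminus\{\xi\}}\bigl((X-1)+(1-\eta)\bigr)
=\xi\sum_{j=0}^{p-1}s_j(X-1)^{p-1-j}, \]
where $s_j$ is the $j$-th elementary symmetric function of the elements
$1-\eta$. Thus $s_0=1$ and $v_p(s_j)\ge j/(p-1)$, whereas $v_p\ge-j/p$ on
$\fp_M^{-j}$. By \eqref{gain}, the terms with $j\geq1$ in the middle sum below
therefore have positive valuation, and we obtain
\[ \sum_{i=0}^{p-1}\xi^{-i}\sigma^i(b')
=\xi\sum_{j=0}^{p-1}s_j\cdot(\sigma-1)^{p-1-j}(b')
\equiv(\sigma-1)^{p-1}(b'). \]
The last expression does not depend on $\xi$. The choices $\xi=\phi(\sigma)$ and
$\xi=1$ give the two sides of \eqref{inertia}, which is thus proved.

Next we choose a representation $T$ over $\cO^c$, with character $\chi$, for
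which $T(\Gamma_0)$ is diagonal. To do so, realise $\chi$ over a finite extension
of $\QQ_p(\mu_p)$ and take a $\Gamma$-stable lattice $\Lambda$. Conjugation by
$\Gamma$ permutes the idempotents $e_\phi$ of the abelian normal subgroup
$\Gamma_0$, so the lattice $\bigoplus_\phi e_\phi\Lambda$ is also
$\Gamma$-stable. A basis adapted to this direct sum gives $T$.

Let $t$ run over representatives of the cosets of $\Gamma_0$ in $\Gamma$.
Applying \eqref{inertia}, with $b=t(a)$, to each diagonal entry of the inner sum
below gives
\[ \sum_{g\in\Gamma}g(a)T(g^{-1})
=\sum_tT(t^{-1})\sum_{h\in\Gamma_0}h(t(a))T(h^{-1})
\equiv\sum_t\Tr_{E/B}(t(a))\,T(t^{-1}). \]
Since $\sum_t\Tr_{E/B}(t(a))=\Tr_{E/F}(a)$, the result follows on taking
determinants and using Lemma~\ref{unipotent}.
\end{proof}

For the Gauss sums we need only the classical evaluation in the case of even
conductor, which goes back to Lamprecht (see \cite[\S1]{Ta}). We include the
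argument.

\begin{lemma}\label{gauss}
For all $\chi\in\widehat\Gamma$, one has $\tau(F,\psi_2(\chi)-\chi)\equiv1$.
\end{lemma}

\begin{proof}
As $\Gamma$ is a $p$-group, $\chi$ is induced from a linear character $\phi$ of a
subgroup $H$. Put $F'=E^H$ and $\fp=\fp_{F'}$. Since $\psi_2$ commutes with
induction, (G1) gives
\[ \tau(F,\psi_2(\chi)-\chi)=\tau(F',\phi^2)/\tau(F',\phi). \]
We show that this quotient is a root of unity of $p$-power order. If $\phi$ is
unramified, this is immediate from (G2).

Otherwise $\phi$ and $\phi^2$ both have conductor $\fp^2$, because $H_0=H_1$ and
$H_2=1$. With $u$ running over representatives of $(\cO_{F'}/\fp)^\times$, the
formula in (G2) becomes
\[ \tau(F',\phi)=\sum_u\phi(u/\gamma)\Psi_{F'}(u/\gamma)
\sum_{s\in\fp/\fp^2}\phi(1+s)\Psi_{F'}(us/\gamma). \]
The map $s\mapsto\phi(1+s)$ is a non-trivial character of $\fp/\fp^2$, and the
maps $s\mapsto\Psi_{F'}(us/\gamma)$ run once through all such characters. The
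inner sum is therefore $|\fp/\fp^2|$ for one value of $u$ and zero for the
others. Hence $\tau(F',\phi)$ is $|\fp/\fp^2|$ times a root of unity of $p$-power
order, and the same is true of $\tau(F',\phi^2)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{local}]
By \eqref{cdef} one has $c_\chi\equiv1$ for all $\chi$, so
Proposition~\ref{ullom} applies to $\fc_{E/F}=\delta(c)$.

Take $a$ and $\lambda$ as in (L1) and (L2). Then \eqref{adef} reads
$\fa_{E/F}=\delta(x)$, where
\[ x_\chi=(d_F/\tau_F)^{\chi(1)}\cdot\cN(a|\chi)\cdot
\bigl(\tau(F,\psi_2(\chi)-\chi)\,c_\chi\bigr)^{-1}\cdot
\Nrd(\lambda)_\chi^{-1}. \]
Each of the four factors defines an element of $S(\Gamma)$.
\begin{itemize}
\item[(i)] The character $\ind\mathbf 1_F$ is real, and its conductor is the
discriminant $d_F^2\ZZ_p$ of $F/\QQ_p$. By (G3), $d_F/\tau_F$ is a unit of
$\cO^c$.
\item[(ii)] The element $\Tr_{E/F}(a)$ generates the ideal
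$\Tr_{E/F}(\cA_{E/F})$, so it is a unit by \eqref{trace}.
Proposition~\ref{resolvent} gives
$\cN(a|\chi)\equiv\mathrm N_{F/\QQ_p}(\Tr_{E/F}(a))^{\chi(1)}$.
\item[(iii)] The third factor is congruent to $1$, by Lemma~\ref{gauss} and
\eqref{cdef}.
\item[(iv)] The element $\Nrd(\lambda)$ lies in $S(\Gamma)$ by
Lemma~\ref{unipotent}.
\end{itemize}
Hence $x\in S(\Gamma)$. Moreover $x\in\zeta(\QQ_p[\Gamma])^\times$, by (L3) and
\eqref{rational}. Proposition~\ref{ullom} now shows that
$(|\Gamma|/p)\cdot\fa_{E/F}=0$.
\end{proof}

Theorem~\ref{main} is thereby proved.

\section{The conjecture of Vinatier}\label{S:vinatier}

Vinatier's conjecture, stated for $K=\QQ$ in \cite{V} and in general in
\cite[Conj.~1.4]{Ku}, asserts that $\cA_{L/K}$ is free over $\ZZ[G]$ whenever
$L/K$ is weakly ramified of odd degree. Since Proposition~\ref{local} is local,
it gives information on this question even if $G$ is not a $p$-group.

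\begin{coro}
Let $L/K$ be a weakly ramified Galois extension of number fields of odd degree,
with group $G$. Assume that, for each wildly ramified place $v$, the group $G_w$
has prime-power order, and let $N$ be the least common multiple of the integers
$|G_w|/\ell(v)$.
\begin{itemize}
\item[(i)] The integer $N$ annihilates $\fa_{L/K}$, $\fc_{L/K}$ and the class
$[\cA_{L/K}]\in\Cl(\ZZ[G])$.
\item[(ii)] If all of these groups $G_w$ have prime order, then
Conjecture~\ref{conj} holds for $L/K$ and $\cA_{L/K}$ is a free
$\ZZ[G]$-module.
\end{itemize}
\end{coro}

\begin{proof}
Each $G_w$ is an $\ell(v)$-group, so $N$ annihilates $\fa_{L/K}$ and $\fc_{L/K}$
by \eqref{global} and Proposition~\ref{local}. The connecting homomorphism to
$\Cl(\ZZ[G])$ sends $\fa_{L/K}$ to $[\cA_{L/K}]$ \cite[Th.~5.2(iv)]{BBH}, and
this proves claim (i).

In claim (ii) one has $N=1$, so all three elements vanish. As $|G|$ is odd,
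Jacobinski's Cancellation Theorem \cite[Th.~(51.24)]{CR2} shows that a locally
free $\ZZ[G]$-module with trivial class is free.
\end{proof}

\begin{remark}
If the completions of $K$ at the wildly ramified places are absolutely
unramified, then claim (ii) is covered by \cite{PV} and \cite[Cor.~8.4]{BBH}.
Those results also allow larger abelian decomposition groups, and we do not
recover them in that generality.
\end{remark}

\end{document}
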